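\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\I{\mathcal{I}}
\def\ph{\varphi}
\def\s{\sigma}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Small Deviations of Stationary Gaussian Fields\\ with Monotone and Sparse Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the small deviation function in the uniform norm of every continuous stationary Gaussian field on $[0,1]^d$ whose spectrum, continuous or discrete, is nonincreasing in the modulus of each coordinate. The answer is expressed through the spectral measure and is sharp up to constants depending only on $d$. No regularity is assumed, so it applies to barely continuous fields, to entire ones, and to every anisotropic mixture of the two. The proof rests on an extension of Tsirelson's bound to arbitrary spectra. The same extension gives an inverse theorem: the uniform and $L_2$ rates of a random Fourier series with power weights can coincide only if most of its frequencies lie in boundedly many generalized arithmetic progressions.
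\end{abstract}

\section{Introduction}

Let $X(t)$, $t\in[0,1]^d$, be a real centered stationary Gaussian field with continuous paths and spectral measure $F\ne0$. We ask how
\[
\ph(X,r)=-\log\P(\|X\|_\infty\le r)
\]
can be read off from $F$. For background on small deviations see \cite{LS}.

The standard spectral lower bound for $\ph$ is due to Tsirelson \cite{LT}: one replaces $F$ by a flat minorant and looks at a grid of independent values. For $d=1$ and a decreasing density $f$ this gives the order $\sup_u u\log(uf(u)/r^2)$. Aurzada, Ibragimov, Lifshits and van Zanten \cite{AILZ} showed that for $f(u)=\exp\{-|u|^\nu\}$ the bound is sharp exactly when $\nu\le1$, although for the corresponding discrete spectra it is always sharp. They asked for a treatment of more general spectra, conjectured sharpness between polynomial and exponential decay, and noted the absence of a general comparison between discrete and continuous spectra.

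For $d\ge2$ another effect appears: the uniform norm may produce logarithmic factors which no $L_2$ argument detects. For the Brownian sheet this was proved by Talagrand \cite{Tal} when $d=2$. The case $d\ge3$ was settled only recently by Bilyk, Neumayer and Ullrich \cite{BNU}, who also treat tensor products of Mat\'ern processes. On the abstract side, $\ph$ is linked to metric entropy \cite{KL,LL}, and Mourtada \cite{Mou} has characterized it through covering numbers and local Gaussian widths of the convex hull of the index set. For a given $F$ those quantities remain to be computed.

We solve the problem for all monotone spectra in all dimensions. Call a function $f$ on $\R^d$ or $\Z^d$ \emph{monotone} if $f(u)\le f(v)$ whenever $|u_i|\ge|v_i|$ for all $i$. We consider the two families
\[
F(du)=f(u)\,du\quad\text{(continuous)},\qquad
F=\sum_{k\in\Z^d}f(k)\,\delta_{2\pi k}\quad\text{(discrete)}.
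\]

Some notation is needed. We write $g\preceq h$ if $\limsup g/h<\infty$, and $g\approx h$ if also $h\preceq g$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$. For $s,q\in\Z_+^d=\{0,1,\dots\}^d$ we put $|s|=\sum s_i$, and understand $s\le q$, $s\vee q$ and $(s-q)_+$ coordinatewise.

Let $I_0=[-1,1]$ and $I_l=\{u:2^{l-1}<|u|\le2^l\}$ for $l\ge1$. For a discrete spectrum put
\begin{equation}\label{sd}
\s_s^2=\sum_{k\in I_{s_1}\times\dots\times I_{s_d}}f(k),\qquad s\in\Z_+^d .
\end{equation}
For a continuous spectrum each block also receives a little mass from lower frequencies:
\begin{equation}\label{sc}
\s_s^2=\int\prod_{i=1}^d\omega_{s_i}(u_i)\,F(du),\qquad
\omega_l(u)=\begin{cases}1,&u\in I_l,\\ (|u|/2^{l-1})^{2^l},&l\ge1,\ |u|\le2^{l-1},\\ 0,&|u|>2^l.\end{cases}
\end{equation}
For $n\ge1$ define
\begin{equation}\label{D}
D_n=\inf\sum_{q\in\Z_+^d}\|\s^q\|_{\ell_2}\sqrt{\log\big(e+2^{|q|}/n_q\big)} .
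\end{equation}
The infimum is over sets $A\subset\Z_+^d$, nonnegative arrays $\s^q$ supported on $\{s:s\le q\}$, and real numbers $n_q>0$ such that
\begin{equation}\label{adm}
\s_s=\sum_q\s^q_s\quad\text{for }s\notin A,\qquad\quad \sum_{s\in A}2^{|s|}+\sum_q n_q<n .
\end{equation}
Indices $q$ with $\s^q=0$ may be omitted. Thus the blocks in $A$ are paid for by their dimension, and the rest of the field is split into pieces with spectra in boxes. A piece is controlled by about $2^{|q|}$ of its values, and $n_q$ is the price of keeping them all below the level shown in (\ref{D}). Finally, let
\[
\Phi(r)=\sum_{n\ge1}\log_+(D_n/r).
\]

\begin{thm}\label{t1}
For every monotone spectrum, continuous or discrete, and all $r>0$,
\begin{equation}\label{main}
c\,\Phi(Cr)\le\ph(X,r)\le1+C\,\Phi(cr).
\end{equation}
The upper bound holds without monotonicity.
\end{thm}

The upper bound follows the familiar blockwise scheme, see e.g.\ \cite{DKLL}. The substance of the theorem is that this scheme, once optimized, never loses more than a constant. Here are two evaluations of $\Phi$.

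\begin{cor}\label{c1}
For $d=1$ and any monotone spectrum, (\ref{main}) remains true with
\[
\Phi(r)=\sum_{m\ge0}2^m\log_+\frac{S_m}{r},\qquad
S_m=\sum_{k\ge0}2^{k/2}\Big(\sum_{2^k\le l-m+1<2^{k+1}}\s_l^2\Big)^{1/2}.
\]
In particular, let $f$ be a monotone density such that $e^{-u}\preceq f(u)$ as $u\to\infty$ and $u^{1+\eps}f(u)$ is eventually nonincreasing for some $\eps>0$. Then
\begin{equation}\label{int}
\ph(X,r)\approx\int_1^\infty\log_+\frac{uf(u)}{r^2}\,du,\qquad r\to0 .
\end{equation}
If, in addition, $\log f$ is eventually concave in $\log u$, then Tsirelson's bound is sharp.
\end{cor}

\begin{cor}\label{c2}
Let $f(u)=\exp\{-\psi(\log_+|u_1|,\dots,\log_+|u_d|)\}$, where $\psi$ is Lipschitz, positively homogeneous and nondecreasing in each variable. Suppose that on the simplex $\{x\ge0,\ \sum x_i=1\}$ the minimum of $\psi$ is $1+\beta>1$, that $\psi(x)\ge1+\beta+\eps\dist(x,E)$ there for some $\eps>0$, where $E$ is the set of minimizers, and that $E$ is Ahlfors regular of dimension $\theta\ge0$. Then
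\[
\ph(X,r)\approx r^{-2/\beta}\,|\log r|^{\,\theta+(\theta+\min(\theta,1))/\beta},\qquad r\to0 .
\]
\end{cor}

\begin{rem}
The last claim of Corollary \ref{c1} is the conjecture of \cite{AILZ} for regular intermediate densities. It includes their test family $\exp\{-(\log_+|u|)^\alpha\}$, $\alpha>1$. Near the boundary of continuity Tsirelson's bound is far from sharp. For $f(u)\approx u^{-1}(\log u)^{-\gamma}$, $\gamma>2$, we have $S_m\approx m^{1-\gamma/2}$. Hence $\log\ph\approx r^{-2/(\gamma-2)}$, while that bound yields only $r^{-2/(\gamma-1)}$.
\end{rem}

\begin{rem}
The choice $\psi(x)=(1+\beta)\sum x_i$ in Corollary \ref{c2} gives the tensor product case, which is due to \cite{BNU}. For $\beta=1$ and $d\ge2$ the exponent is the Brownian sheet exponent $2d-1$. If $\psi$ is a maximum of linear forms, so that $1/f$ is comparable to a sum of monomials in $1+|u_i|$, then $E$ is a polytope. Fractal sets $E$ give the noninteger values of $\theta$.
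\end{rem}

\begin{rem}
The second line in the definition of $\omega_l$ accounts for the difference between the two kinds of spectra found in \cite{AILZ}. For $f(u)=\exp\{-|u|^\nu\}$, $\nu>1$, we have $-\log\s_l\approx l2^l$ in (\ref{sc}) and $-\log\s_l\approx2^{\nu l}$ in (\ref{sd}).

In general, let $F$ have a monotone density, and obtain $\tilde X$ by moving the mass of each cube $2\pi k+[-\pi,\pi]^d$ to its center. Then $\tilde\s_s\le\sum_{v\in\{0,\dots,4\}^d}\s_{s+v}$. Shifting an array towards the origin does not increase (\ref{D}), so Theorem \ref{t1} gives $\ph(\tilde X,Cr)\le1+C\ph(X,r)$. In this sense the discrete spectrum always has the larger small deviation probability, as expected in \cite{AILZ}.
\end{rem}

The lower bound in Theorem \ref{t1} starts from the following inequality, which needs neither monotonicity nor stationarity. We denote the covariance kernel of a field $Y$ by $K_Y$.

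\begin{thm}\label{t2}
Let $X$ and $W$ be continuous, centered and jointly Gaussian fields on $[0,1]^d$. Put
\begin{equation}\label{gI}
g=\int\E X(t)W(t)\,dt,\qquad \I=\iint K_X(t,t')\big(e^{K_W(t,t')}-1\big)\,dt\,dt' .
\end{equation}
Then
\[
\ph(X,r)\ge\frac{g^2}{4\I}\,\log\frac{g}{4r},\qquad 0<r<g/4 .
\]
\end{thm}

For a flat spectrum, the choice of $W$ as a multiple of $X$ with unit variance returns the order of Tsirelson's bound. The gain comes from fields $W$ of large variance. The proof tests $X$ against the weight $e^{W}$, a Gaussian counterpart of the Riesz products used in \cite{Tem}, and the result resembles Janson's inequality \cite{Jan}. The main work for Theorem \ref{t1} is the choice of $W$, which we extract from a variational problem.

Without monotonicity, the arithmetic of the spectrum matters. For a finite $\Lambda\subset\Z$ let $\mathcal E(\Lambda)$ be the number of solutions of $x_1+x_2=x_3+x_4$ in $\Lambda$. A \emph{progression} of rank $K$ and volume $L_1\cdots L_K$ is a set of integers $\{x_0+\sum_{i=1}^Kk_ix_i:0\le k_i<L_i\}$.

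\begin{thm}\label{t3}
Let $\lambda_1,\lambda_2,\dots$ be distinct positive integers, $\Lambda_n=\{\lambda_1,\dots,\lambda_n\}$ and $\beta>0$. Suppose that
\[
X(t)=\sum_{j\ge1}j^{-(1+\beta)/2}\big(\xi_j\cos2\pi\lambda_jt+\xi_j'\sin2\pi\lambda_jt\big),
\]
with independent standard normal coefficients, is continuous. Then for all $n\ge n_0$
\begin{equation}\label{en}
\ph\Big(X,\ c\,n^{-\beta/2}\sqrt{\log\big(en^3/\mathcal E(\Lambda_n)\big)}\Big)\ge cn,
\end{equation}
where $c$ and $n_0$ are absolute. Consider the property
\begin{itemize}
\item[$(P_\eps)$] for some $K$ and all $n$, all but at most $\eps n$ points of $\Lambda_n$ are covered by $K$ progressions of rank at most $K$ and volume at most $Kn$.
\end{itemize}
If $\ph(X,r)\approx r^{-2/\beta}$, which is the $L_2$ rate, then $(P_\eps)$ holds for every $\eps>0$. Conversely, $(P_0)$ implies $\ph(X,r)\approx r^{-2/\beta}$.
\end{thm}

\section{Average widths}

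Let $X\ne0$ be a centered Gaussian vector in a separable Banach space $(B,\|\cdot\|)$, with RKHS $(\H,|\cdot|)$. Its average Kolmogorov widths are
\[
w_n=w_n(X)=\inf\{\E\dist(X,V):V\subset B\text{ a subspace},\ \dim V<n\}.
\]
We have $w_1=\E\|X\|$ and $w_n\downarrow0$. For covariances, $K\le K'$ means that $K'-K$ is positive semidefinite. If $K_Y\le K_X$, then $X$ is distributed as $Y$ plus an independent centered vector. In that case $w_n(Y)\le w_n(X)$ by Jensen's inequality and $\ph(Y,r)\le\ph(X,r)$ by Anderson's inequality. We also use
\[
\delta_r(x)=\inf\{|h|:h\in\H,\ \|x-h\|\le r\},\qquad \Delta(r)=\E\,\delta_r(X)^2 .
\]

The results up to Corollary \ref{sid} are close to those of \cite{LL,Cr,Mou}, and we claim no novelty for them. We prove them because we need a form free of regularity assumptions.

\begin{lemma}\label{l1}
{\rm(i)} If $w_n<r$, then $\Delta(13r)\le200n$.\quad {\rm(ii)} If $w_n>2r$, then $\Delta(r)\ge n/20$.
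\end{lemma}

\begin{proof}
For $\rho>0$ let $T=\{y\in B^*:\|y\|\le1,\ \E y(X)^2\le\rho^2\}$ and $M=\E\sup_{y\in T}y(X)$. By the Hahn--Banach theorem,
\begin{equation}\label{hb}
\sup_{y\in T}y(x)=\inf_{h\in\H}\big(\|x-h\|+\rho|h|\big).
\end{equation}

(i) Take $\rho=r/\sqrt n$, and $V$ with $\dim V<n$ and $\E\dist(X,V)<r$. The set $T|_V$ of restrictions to $V$ is covered by $9^n$ sets $y_j|_V+\frac14T|_V$ with $y_j\in T$. So each $y\in T$ equals $y_j+\frac14y'+y''$, where $y'\in T$, $y''|_V=0$ and $\|y''\|\le9/4$. Consequently
\[
M\le\rho\sqrt{2n\log9}+M/4+9r/4,
\]
and $M\le6r$. By (\ref{hb}) and Markov's inequality, $\delta_{13r}(X)\le13\sqrt n$ with probability at least $1/2$. Since $\delta_{13r}$ is $1$-Lipschitz along $\H$, Gaussian isoperimetry gives $\Delta(13r)\le(13\sqrt n+1)^2$. In particular $0<\Delta(r)<\infty$ for all $r>0$.

(ii) Take $\rho=r/\sqrt{\Delta(r)}$, so that $M\le2r$ by (\ref{hb}). Let $k=\lfloor4\Delta(r)\rfloor+2$ and let $X_1,\dots,X_k$ be independent copies of $X$. Gordon's inequality \cite{Gor} gives
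\[
\E\inf\Big\{\Big(\sum_{j\le k}y(X_j)^2\Big)^{1/2}:y\in T,\ \E y(X)^2=\rho^2\Big\}\ge\rho\sqrt{k-1}-M>0 .
\]
Fix a realization for which the infimum is positive and let $V$ be its span. By scaling, every $y$ with $\|y\|\le1$ and $y|_V=0$ belongs to $T$. Hence $w_{k+1}\le M\le2r$, so $n\le4\Delta(r)+2$. This settles $n\ge3$.

For $n\le2$ use $\|x\|\le r+v\,\delta_r(x)$, where $v^2=\sup_{\|y\|\le1}\E y(X)^2\le\pi w_1^2/2$. It gives $\Delta(r)\ge(w_1/2v)^2\ge1/(2\pi)$.
\end{proof}

\begin{lemma}\label{l2}
If $\dim\H<\infty$, then $\ph(X,r)\ge\int_r^\infty\Delta(\rho)\,d\rho/\rho$.
\end{lemma}

\begin{proof}
Identify $\H$ with $\R^N$ and the law of $X$ with the standard Gaussian measure $\gamma$. Let $\gamma_r$ be $\gamma$ conditioned on $\{\|x\|\le r\}$. A change of scale shows that
\[
-r\,\partial_r\ph(X,r)=N-\int|x|^2d\gamma_r .
\]
By Caffarelli's theorem \cite{Caf}, $\gamma_r$ is the image of $\gamma$ under a $1$-Lipschitz gradient $U$ of a convex function, and $U(0)=0$ by symmetry. Such a map satisfies $\langle Ux,x\rangle\ge|Ux|^2$. Therefore
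\[
\Delta(r)\le\int|x-Ux|^2d\gamma\le\int\big(|x|^2-|Ux|^2\big)d\gamma=-r\,\partial_r\ph(X,r).
\]
It remains to integrate.
\end{proof}

\begin{prop}\label{p1}
There is an absolute constant $C$ such that for all $r>0$
\begin{equation}\label{wphi}
\frac1{20}\sum_{n\ge1}\log_+\frac{w_n}{2r}\le\ph(X,r)\le1+C\sum_{n\ge1}\log_+\frac{Cw_n}{r}.
\end{equation}
\end{prop}

\begin{proof}
In finite dimension the left inequality follows from Lemma \ref{l2} and Lemma \ref{l1}(ii). In general, apply it to the partial sums $X^{(N)}$ of an orthonormal expansion of $X$. Then $\ph(X^{(N)},r)\le\ph(X,r)$ and $|w_n(X^{(N)})-w_n(X)|\le\E\|X-X^{(N)}\|\to0$.

For the right inequality, let $J\ge0$ be minimal with $w_{2^J}\le r$. For $j\le J$ put $e_j=\max(w_{2^j},r)$ and choose $V_j$ with $\dim V_j<2^j$ and $\E\dist(X,V_j)\le2e_j$. With probability at least $1/2$ there are $x_j\in V_j$ such that $\|X-x_j\|\le2^{J-j+3}e_j$ for all $j\le J$. Here $x_0=0$, and $x_j-x_{j-1}$ lies in the ball of radius $2^{J-j+5}e_{j-1}$ of $V_j+V_{j-1}$. Take a $2^{j-J}r$-net in each of these balls. With probability at least $1/2$, $X$ is within $10r$ of the sum of the nets. The logarithm of the cardinality of this sum is at most
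\[
\sum_{j=1}^J2^{j+1}\log\big(96\cdot4^{J-j}e_{j-1}/r\big)\le C\sum_{n\ge1}\log_+(ew_n/r).
\]
By Anderson's inequality, $\ph(X,10r)$ exceeds this quantity by at most $\log2$.
\end{proof}

From now on $B=C[0,1]^d$.

\begin{cor}\label{sid}
Let $X(t)=Y(t)+\sum_qX^q(t)$ in mean square for each $t$, where $Y$ takes values in a space of dimension $k$. Suppose that $\|X^q\|_\infty$ is bounded by the largest modulus of $M_q$ centered variables with variances at most $v_q^2$, all these objects being jointly Gaussian. Let $\sum_qn_q\le n$ with $n$ an integer, and
\[
R=\sum_qv_q\sqrt{2\log(e+M_q/n_q)} .
\]
Then $w_{k+40n}(X)\le6R$. If $k=0$ and $n=1$, then also $w_1(X)\le CR$.
\end{cor}

\begin{proof}
For a standard normal $\xi$ and $x^2\ge2$ we have $-\log\P(|\xi|\le x)\le2e^{-x^2/2}$. So the Khatri--\v Sid\'ak inequality gives $\ph(X-Y,R)\le2n$. Apply the left side of (\ref{wphi}) to $X-Y$, and note that $w_{k+j}(X)\le w_j(X-Y)$.
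\end{proof}

\begin{lemma}\label{test}
In the setting of Theorem \ref{t2}, let $g>0$. Then $\Delta(g/4)\ge g^2/(4\I)$, and
\[
w_n(X)\ge g/52\qquad\text{for all }n<g^2/(800\,\I).
\]
\end{lemma}

\begin{proof}
Let $\zeta(t)=\exp\{W(t)-K_W(t,t)/2\}-1$. Then
\[
\E|\zeta(t)|\le2,\qquad \E X(t)\zeta(t)=\E X(t)W(t),\qquad \E\zeta(t)\zeta(t')=e^{K_W(t,t')}-1 .
\]
Writing $X=(X-h)+h$ with $\|X-h\|_\infty\le r$, we get, for almost every realization,
\[
\int X\zeta\,dt\le r\int|\zeta|\,dt+\delta_r(X)\Big(\iint K_X(t,t')\zeta(t)\zeta(t')\,dt\,dt'\Big)^{1/2}.
\]
Take expectations and use the Cauchy--Schwarz inequality to obtain $g\le2r+\sqrt{\Delta(r)\I}$. The first claim is the case $r=g/4$. The second then follows from Lemma \ref{l1}(i).
\end{proof}

\section{Widths of stationary fields}

We use only two properties of the field $X$ and its array $\s$. Indices with $\s_s=0$ are ignored throughout.

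\begin{itemize}
\item[(U)] $X(t)=\sum_sX_s(t)$ in mean square. The $X_s$ are jointly Gaussian polynomials, all algebraic or all trigonometric, of degree at most $8\cdot2^{s_i}$ in $t_i$. For every bounded array $(p_s)$,
\[
\E\Big(\sum_sp_sX_s(t)\Big)^2\le C\sum_sp_s^2\s_s^2<\infty .
\]
\item[(L)] There are covariance kernels $K_s$ on $[0,1]^d$ such that $\sum_s\s_s^2K_s\le CK_X$, $K_s(t,t)\ge c$, and, for any $j$ and any indices $s^0,\dots,s^j$,
\begin{equation}\label{prod}
\iint|K_{s^0}\cdots K_{s^j}|\,dt\,dt'\le C\,2^{-|s^0\vee\dots\vee s^j|}.
\end{equation}
\end{itemize}

Call a covariance $K$ on $[0,1]$ an \emph{$l$-kernel} if $c\le K(t,t)\le1$ and $\iint|K|\le C2^{-l}$. Suppose that each $K_s$ is an average of tensor products whose $i$th factor is an $s_i$-kernel. Then the last two requirements of (L) hold. To get (\ref{prod}), keep in each coordinate a factor with the largest index and bound the others by $1$.

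\subsection{Continuous spectrum}

\begin{prop}\label{pc}
With $\s$ given by (\ref{sc}), {\rm(U)} always holds, and {\rm(L)} holds if $f$ is monotone.
\end{prop}

\begin{proof}
\emph{Property} (U). For $u\in\R$ define $l(u)$ by $u\in I_{l(u)}$. Let $T_l(u,t)=0$ for $l<l(u)$. For $l\ge l(u)$ let $T_l(u,t)$ be the sum of the first $8\cdot2^l$ terms of the Taylor series of $e^{iut}$, so that
\[
|e^{iut}-T_l(u,t)|\le(|u|/2^{l+1})^{8\cdot2^l},\qquad t\in[0,1].
\]
It follows that $R_l=T_l-T_{l-1}$ satisfies $|R_l(u,t)|\le2\cdot2^{l(u)-l}\omega_l(u)^{1/2}$ for $l\ge l(u)$. In the spectral representation of $X$, replace $e^{i\langle u,t\rangle}$ by $\prod_iR_{s_i}(u_i,t_i)$ and call the result $X_s$. This is a real polynomial of the required degrees. By the Cauchy--Schwarz inequality,
\[
\Big|\sum_sp_s\prod_iR_{s_i}(u_i,t_i)\Big|^2\le C\sum_sp_s^2\prod_i\omega_{s_i}(u_i).
\]
Integration with respect to $F$ proves (U), since $\sum_l\omega_l\le C$ and $\sum_lR_l=e^{iut}$.

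\emph{Property} (L). For $u>0$ let $G_u$ be the stationary covariance whose spectral measure is the uniform distribution on $\{u/2\le|v|\le u\}$. We construct $l$-kernels $K_{l,u}$, for $2^l\ge u$, such that
\begin{equation}\label{one}
\sum_l\omega_l(u)K_{l,u}\le C\,G_u .
\end{equation}

If $l<10$ or $u>2^{l-5}$, take, with $\tau=t-t'$,
\[
K_{l,u}(t,t')=\cos(3u\tau/4)\Big(\frac{\sin(u\tau/8)}{u\tau/8}\Big)^2 .
\]
This is an $l$-kernel, it is at most $2G_u$, and at most $15$ values of $l$ are concerned.

Otherwise put $L=2^{l-8}$ and $\eta=u/(8L)\le1$. The number $p=L/2+1$ is odd, so
\[
P(x)=\Big(\frac{\sin(p\arcsin x)}{px}\Big)^2
\]
is a polynomial of degree $L$. On $[-1,1]$ we have $0\le P(x)\le\min(1,(px)^{-2})$, and $P(x)\ge c$ for $|x|\le1/(2L)$. Define
\[
\phi_j(t)=P\Big(\frac{\sin\eta t}{\sin\eta}-\frac jL\Big)\frac{\sin\eta t}{\eta t},\qquad 0\le j\le L .
\]
The map $t\mapsto\sin\eta t/\sin\eta$ is a bijection of $[0,1]$ with derivative at least $\cos1$. Hence $c\le\sum_j\phi_j^2\le C$ on $[0,1]$, and $\int_0^1|\phi_j|\le C/L$. So
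\[
K_{l,u}(t,t')=c\,\cos(3u\tau/4)\sum_j\phi_j(t)\phi_j(t')
\]
is an $l$-kernel.

On the whole line, the spectrum of $\phi_j$ lies in $[-u/4,u/4]$. Chebyshev's bound $|P(x)|\le(2|x|)^L$ for $|x|\ge1$ gives $\|\phi_j\|^2_{L_2(\R)}\le(6/\eta)^{2L}\pi/\eta$. Let $G^0$ be the covariance whose spectral measure is the uniform distribution on $[-u/4,u/4]$. The squared norm of $\phi_j$ in its RKHS is at most $\frac u{4\pi}\|\phi_j\|^2_{L_2(\R)}\le2L(6/\eta)^{2L}$. Therefore
\[
\sum_j\phi_j\otimes\phi_j\le2L(L+1)(6/\eta)^{2L}G^0\le(12/\eta)^{2L}G^0\le(2^{l-1}/u)^{2L}G^0 .
\]
Multiplication by the covariance $\cos(3u\tau/4)$ preserves the order and turns $G^0$ into $G_u$. Thus
\[
\omega_l(u)K_{l,u}\le(u/2^{l-1})^{2^l-2L}\,G_u\le2^{-2^l}G_u ,
\]
and (\ref{one}) follows.

Now let $K_s=\s_s^{-2}\int\bigotimes_i\omega_{s_i}(u_i)K_{s_i,|u_i|}\,f(u)\,du$. By (\ref{one}),
\[
\sum_s\s_s^2K_s\le C\int\bigotimes_iG_{|u_i|}\,f(u)\,du .
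\]
The last integral is a stationary covariance. By monotonicity, its spectral density at $v$ is
\[
\int_{\{|v_i|\le|u_i|\le2|v_i|\ \forall i\}}\frac{f(u)\,du}{\prod_i|u_i|}\le(2\log2)^df(v).\qedhere
\]
\end{proof}

\subsection{Discrete spectrum}

\begin{prop}\label{pd}
With $\s$ given by (\ref{sd}), {\rm(U)} always holds, and {\rm(L)} holds if $f$ is monotone.
\end{prop}

\begin{proof}
For (U), let $X_s$ be the part of the Fourier series of $X$ with $k\in\prod_iI_{s_i}$. These parts are independent.

For an integer $k\ge0$ put $p=\lfloor k/4\rfloor+1$ and
\[
Q_k(\tau)=\cos\big(2\pi(k-p+1)\tau\big)\Big(\frac{\sin\pi p\tau}{p\sin\pi\tau}\Big)^2 .
\]
If $k\in I_l$, then $Q_k(t-t')$ is an $l$-kernel. Its Fourier coefficients vanish outside $\{k/2\le|v|\le k\}$ and do not exceed $4/(k+1)$. Let
\[
K_s=\s_s^{-2}\sum_{k\in\prod_iI_{s_i}}f(k)\bigotimes_iQ_{|k_i|}.
\]
By monotonicity, the $v$th Fourier coefficient of $\sum_s\s_s^2K_s$ is at most $8^df(v)$.
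\end{proof}

\subsection{The two-sided estimate}

In subscripts, $C$ denotes an integer constant.

\begin{prop}\label{up}
Under {\rm(U)}, $w_1(X)\le CD_1$ and $w_{Cn}(X)\le CD_n$ for all $n\ge1$.
\end{prop}

\begin{proof}
Given data satisfying (\ref{adm}), put
\[
Y=\sum_{s\in A}X_s,\qquad X^q=\sum_{s\notin A}(\s_s^q/\s_s)X_s .
\]
Then $Y$ lies in a space of dimension at most $Cn$, and $Y=0$ if $n=1$. The polynomial $X^q$ has degree at most $8\cdot2^{q_i}$ in $t_i$ and variance at most $C\|\s^q\|_{\ell_2}^2$. Its uniform norm is at most $C$ times its maximum over a product grid of $C2^{|q|}$ points, formed by Chebyshev nodes or equidistant nodes respectively. Apply Corollary \ref{sid}.
\end{proof}

The converse is the central step of the paper.

\begin{prop}\label{low}
Under {\rm(L)}, $D_1\le Cw_1(X)$ and $D_{Cn}\le Cw_n(X)$ for all $n\ge1$.
\end{prop}

\begin{proof}
By homogeneity, the second claim amounts to the implication
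\begin{equation}\label{goal}
w_n(X)\le n\quad\Longrightarrow\quad D_{Cn}\le Cn .
\end{equation}
Write $N_s=2^{|s|}$ and $\ell_q(y)=y\log(e+N_q/y)$, with $\ell_q(0)=0$. The function $\ell_q$ is increasing and concave, hence subadditive, and
\begin{equation}\label{der}
\ell_q(y)/2\le y\,\ell_q'(y)\le\ell_q(y).
\end{equation}
For a nonnegative array $y=(y_q)$ define
\[
\mathcal L(y)=\sum_q\ell_q(y_q),\qquad m_s=m_s(y)=\sum_qy_q\,2^{-|(s-q)_+|/10}.
\]
For all $s,s'$ we have
\begin{equation}\label{slow}
m_{s'}\ge2^{-|(s'-s)_+|/10}\,m_s .
\end{equation}
In particular $m_s\ge m_q$ when $s\le q$. If $\mathcal L(y)\le J$, then $y_q\le J$ and $\sum_qy_q\log(e+N_q/J)\le J$. So the set $\{\mathcal L\le J\}$ is compact in $\ell_1$, and each $m_s$ is continuous on it.

\medskip
\emph{Step 1: a variational problem.} Fix a nonempty finite set $S$ of indices with $\s_s>0$. In Steps 1 and 2, $s$ and $s'$ range over $S$. By compactness and lower semicontinuity, the functional
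\[
\mathcal J(y)=\mathcal L(y)+\sum_sN_s\log\Big(1+\frac{\s_s^2}{N_sm_s(y)}\Big)
\]
has a minimizer $y$, and $y\ne0$. At this minimizer put
\[
x_s=\frac{N_s\s_s^2}{N_sm_s+\s_s^2},\qquad a_s^2=x_sm_s,\qquad b_s^2=\frac{x_s}{m_s},\qquad \Gamma=\sum_sx_s .
\]
Note that
\begin{equation}\label{ab}
a_s\le\s_s,\qquad b_s^2\le N_s/m_s,\qquad a_sb_s=x_s\ge\tfrac12\min(N_s,\s_s^2/m_s).
\end{equation}

The derivative of $\mathcal J(\lambda y)$ at $\lambda=1$ vanishes, which means that $\sum_qy_q\ell_q'(y_q)=\Gamma$. By (\ref{der}),
\begin{equation}\label{cost}
\mathcal L(y)\le2\Gamma .
\end{equation}

Next fix $q$ and increase $y_q$ by $m_q$. Then $\mathcal L$ grows by at most $\ell_q(m_q)$, and no $m_s$ decreases. For $s\le q$, $m_s$ grows by $m_q\le m_s$. As a function of $m$, the $s$th term of $\mathcal J$ has derivative $-N_s\s_s^2/(m(N_sm+\s_s^2))$, which is at most $-b_s^2/4$ on $[m_s,2m_s]$. Minimality of $y$ therefore gives
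\begin{equation}\label{frost}
B(q):=\sum_{s\le q}b_s^2\le4\log(e+N_q/m_q)\qquad\text{for all }q\in\Z_+^d .
\end{equation}

\medskip
\emph{Step 2: the test field.} Let $Z_s$ be independent centered Gaussian fields with covariances $K_s$. They have continuous versions, since $\s_s^2K_s\le CK_X$. We apply Lemma \ref{test} to
\[
X'=\sum_sa_sZ_s,\qquad W=\frac1{\sqrt{40}}\sum_sb_sZ_s .
\]
For this pair $g\ge c\Gamma$. We claim that
\begin{equation}\label{claim}
\I\le C\Gamma .
\end{equation}

Expand the exponential in (\ref{gI}), and use (\ref{prod}) together with $2^{-|u|}\le\sum_{q\ge u}N_q^{-1}$. Resummation gives
\[
\I\le C\sum_qN_q^{-1}\Big(\sum_{s\le q}a_s^2\Big)\big(e^{B(q)/40}-1\big)
\le C\sum_{s,s'}a_s^2b_{s'}^2\sum_{q\ge s\vee s'}N_q^{-1}e^{B(q)/40}.
\]
Write $u=s\vee s'$. For $q\ge u$, (\ref{slow}) gives $N_q/m_q\le2^{1.1|q-u|}N_u/m_u$. So by (\ref{frost}) the sum over $q$ is at most $CN_u^{-1}(e+N_u/m_u)^{1/10}$. Recall that $a_s=b_sm_s$. Charging each pair of indices to a member with the larger $|\cdot|$, we obtain
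\[
\I\le C\sum_sb_s^2\sum_{s':\,|s'|\le|s|}T(s,s'),\qquad
T(s,s')=\frac{b_{s'}^2\max(m_s,m_{s'})^2}{N_u}\Big(e+\frac{N_u}{m_u}\Big)^{1/10}.
\]
Since $\sum_sb_s^2m_s=\Gamma$, it suffices to bound the inner sum by $Cm_s$.

Fix $s$, and let $h\ge0$ be the least integer with $N_s\le2^hm_s$. For $|s'|\le|s|$ put $j=|(s-s')_+|$. Then $|(s'-s)_+|\le j$, so at most $(2j+1)^d$ indices $s'$ have a given $j$. Also
\[
N_s\le N_u\le2^jN_s,\qquad N_u=2^jN_{s'},
\]
and by (\ref{slow}) both $m_u$ and $m_{s'}$ lie between $2^{-j/10}m_s$ and $2^{j/10}m_s$. Hence
\[
T(s,s')\le C\,b_{s'}^2\,m_s^2\,N_u^{-1}\,2^{(h+4j)/10}.
\]

If $j\ge h$, we use $b_{s'}^2\le N_{s'}/m_{s'}\le2^{-0.9j}N_u/m_s$, which comes from (\ref{ab}). This gives $T(s,s')\le Cm_s2^{-0.4j}$, and the sum of these terms is at most $Cm_s$.

If $j<h$, then $h\ge1$, so $N_u\ge N_s>2^{h-1}m_s$ and $T(s,s')\le Cb_{s'}^2m_s2^{-h/2}$. All such $s'$ satisfy $s'\le q:=s+(h,\dots,h)$. By (\ref{slow}) and (\ref{frost}), $B(q)\le Ch$. So these terms contribute at most $Ch2^{-h/2}m_s\le Cm_s$. This proves (\ref{claim}).

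Lemma \ref{test} now shows that either $n\ge c\Gamma$ or $w_n(X')\ge c\Gamma$. By (L) and (\ref{ab}) we have $K_{X'}\le CK_X$, so $w_n(X')\le Cw_n(X)\le Cn$. In both cases $\Gamma\le Cn$. In view of (\ref{ab}) and (\ref{cost}),
\begin{equation}\label{prim}
\mathcal L(y)+\sum_s\min\big(N_s,\s_s^2/m_s(y)\big)\le Cn .
\end{equation}

\medskip
\emph{Step 3: the decomposition.} Let $S$ increase to the support of $\s$. By compactness and Fatou's lemma, some $y$ satisfies (\ref{prim}) with the sum taken over the whole support, where $\s_s^2/0=\infty$. Let $A$ be the set of $s$ for which the minimum equals $N_s$. Define
\[
n_q=\sum_{p\le q}y_p\,2^{-|q-p|/10},\qquad \mu_s=\sum_{q\ge s}n_q .
\]
Keeping the terms with $q=s\vee p$, we see that $\mu_s\ge m_s$. By subadditivity,
\[
\sum_qn_q\le\sum_q\ell_q(n_q)\le\sum_p\ell_p(y_p)\sum_{v\in\Z_+^d}(1+|v|)2^{-|v|/10}\le Cn .
\]
Put $\s^q_s=\s_sn_q/\mu_s$ for $s\le q$, $s\notin A$, and $\s^q_s=0$ otherwise. Then (\ref{adm}) holds with $Cn$ in place of $n$. By the Cauchy--Schwarz inequality,
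\[
D_{Cn}^2\le\sum_q\frac{\|\s^q\|^2_{\ell_2}}{n_q}\ \sum_q\ell_q(n_q)
=\sum_{s\notin A}\frac{\s_s^2}{\mu_s}\ \sum_q\ell_q(n_q)\le Cn^2 .
\]
This proves (\ref{goal}).

Finally, take a nearly optimal decomposition for the bound $D_C\le Cw_1(X)$. Its set $A$ lies below a fixed $q$, and $\s_s^2\le C\,\E X(0)^2\le Cw_1(X)^2$ by (L). Add the restriction of $\s$ to $A$ to the array $\s^q$, add $1$ to this $n_q$, and divide all the numbers $n_q$ by a large constant. The result is admissible for $D_1$, so $D_1\le Cw_1(X)$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{t1}]
Both $w_n$ and $D_n$ are nonincreasing. Grouping the indices in runs of bounded length, we get from Propositions \ref{up} and \ref{low}, respectively,
\[
\sum_n\log_+(w_n/r)\le C\,\Phi(cr),\qquad \Phi(Cr)\le C\sum_n\log_+(w_n/r).
\]
Their hypotheses are supplied by Propositions \ref{pc} and \ref{pd}. Now apply Proposition \ref{p1}.
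\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $X$ is finite-dimensional, combine Lemmas \ref{l2} and \ref{test}, using that $\Delta$ is nonincreasing. In general, apply this to the partial sums of an orthonormal expansion of $X$, with the same $W$. Their small deviation functions do not exceed $\ph(X,\cdot)$, and their quantities (\ref{gI}) converge to those of $X$.
\end{proof}

In the next two proofs the constants may depend on $f$.

\begin{proof}[Proof of Corollary \ref{c1}]
Take $A=\{l<m\}$. For each $k\ge0$, use the restriction of $\s$ to $\{2^k\le l-m+1<2^{k+1}\}$ as one piece, with $n_q=2^{m-k}$. This gives $D_{2^{m+2}}\le CS_m$. For $m=0$, dividing the $n_q$ by $4$ gives also $D_1\le CS_0$.

Conversely, (\ref{adm}) with $n=2^m$ forces $A\subset\{l<m\}$ and $n_q<2^m$. As a function of the array, $S_m$ is a seminorm which vanishes on arrays supported on $\{l<m\}$. For $q\ge m$,
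\[
S_m(\s^q)\le\|\s^q\|_{\ell_2}\sqrt{2(q-m+1)}\le C\|\s^q\|_{\ell_2}\sqrt{\log(e+2^q/n_q)} .
\]
So $S_m\le CD_{2^m}$, and the first claim follows.

Let $v(u)=uf(u)$. For large $l$,
\[
v(2^l)\le\s_l^2\le2^{l+1}f(2^{l-2})+2^{-2^l}F(\R)\le Cv(2^{l-2}).
\]
Since $v(2u)\le2^{-\eps}v(u)$ for large $u$, we get $v(2^m)\le S_m^2\le Cv(2^{m-2})$ for large $m$. The same decay shows that the integral in (\ref{int}) changes by a bounded factor when $r$ is multiplied by a constant. The finitely many remaining values of $m$ contribute $O(|\log r|)$, which is dominated by the integral. This proves (\ref{int}).

For the last claim, let $x_0$ be the zero of the eventually concave and decreasing function $H(x)=\log(v(e^x)/r^2)$. Concavity gives $H(x)\le\max(1,x_0-x)H(x_0-1)$ for $C\le x\le x_0$. So, for small $r$, the integral is at most $Ce^{x_0-1}H(x_0-1)+C|\log r|$. Both terms are $\preceq\sup_uu\log(v(u)/r^2)$.
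\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Since $\psi$ is Lipschitz, $\s_s^2$ is comparable to $2^{|s|-\psi(s)}$. We use $\ell_1$ distances. Let $E_m$ be the set of $s$ with $|s|=m$ and $\dist(s,mE)\le d$. By Ahlfors regularity, $\#E_m\approx m^\theta$, and a ball of radius $\tau\ge1$ contains at most $C\tau^\theta$ points of $E_m$. Put
\[
\rho_m=2^{-\beta m/2}\,m^{(\theta+\min(\theta,1))/2}.
\]
By Theorem \ref{t1} it is enough to show that $D_n\le C\rho_m$ for $n\ge C2^mm^\theta$, and $D_n\ge c\rho_m$ for $n\le c2^mm^\theta$.

\emph{Upper bound.} Let $j(s)=\dist(s,E_m)$ and $e(s)=\psi(s)-(1+\beta)|s|\ge0$. Then $j(s)\le C(1+\big||s|-m\big|+e(s))$. Take $A=\{s:\psi(s)\le(1+\beta)m\}$. It follows that
\[
2^{|s|}\le C2^{m-cj(s)}\quad(s\in A),\qquad \s_s\le C2^{-\beta m/2-cj(s)}\quad(s\notin A).
\]
At most $Cm^\theta(1+j)^d$ indices have $j(s)=j$, so $\sum_{s\in A}2^{|s|}\le C2^mm^\theta$. If each $s\notin A$ is a separate piece, with $n_s=2^{m-j(s)}$, the sum in (\ref{D}) is at most $C2^{-\beta m/2}m^\theta$. If instead the indices with $j(s)=j$ form one piece, with $q=(m+j,\dots,m+j)$ and $n_q=2^{-j}$, it is at most $C2^{-\beta m/2}m^{(\theta+1)/2}$.

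\emph{Lower bound.} Take data satisfying (\ref{adm}). For $|q|\ge m$ put $\tau=|q|-m+1$. At most $C\min(\tau,m)^\theta\le C\tau m^{(\theta-1)_+}$ points of $E_m$ lie below $q$. Call $q$ bad if $n_q>2^{m+\tau/2}$. At most $Cn2^{-m}\le\#E_m/2$ points of $E_m$ lie in $A$ or below a bad $q$. For the other $q$ we have $\tau\le C\log(e+2^{|q|}/n_q)$. Sum the identity $\s_s=\sum_q\s_s^q$ over the remaining points of $E_m$. The Cauchy--Schwarz inequality gives
\[
c\,2^{-\beta m/2}m^\theta\le m^{(\theta-1)_+/2}\sum_q\|\s^q\|_{\ell_2}\sqrt{\log(e+2^{|q|}/n_q)},
\]
so $D_n\ge c\rho_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\Lambda\subset\Lambda_n$ have $m$ elements, and put $\eta=\mathcal E(\Lambda)/m^3\le1$. Let $Z$ be the stationary process with covariance $Q(\tau)=m^{-1}\sum_{\lambda\in\Lambda}\cos2\pi\lambda\tau$. Then $\int Q^2\le1/m$ and $\int Q^4\le\eta/m$, so $\int|Q|^3\le\sqrt\eta/m$.

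Apply Lemma \ref{test} to $Z$ and $W=bZ$, where $b^2=\frac14\log(e/\eta)$. We have $g=b$ and
\[
\I\le b^2\int Q^2+b^4e^{b^2}\int|Q|^3\le3b^2/m .
\]
Since $K_X\ge mn^{-1-\beta}K_Z$, it follows that
\begin{equation}\label{sub}
w_k(X)\ge c\sqrt{mn^{-1-\beta}\log(e/\eta)}\qquad\text{for }k<m/2400 .
\end{equation}
With $\Lambda=\Lambda_n$, the left side of (\ref{wphi}) gives (\ref{en}). In particular $r^{-2/\beta}\preceq\ph(X,r)$ always.

Suppose that $\ph(X,r)\preceq r^{-2/\beta}$. Then $w_k\preceq k^{-\beta/2}$ by (\ref{wphi}). By (\ref{sub}), for each $\eps>0$ there is $\eta_0>0$ such that, for large $n$, every $\Lambda\subset\Lambda_n$ with $\#\Lambda\ge\eps n$ satisfies $\mathcal E(\Lambda)\ge\eta_0(\#\Lambda)^3$. The theorems of Balog--Szemer\'edi--Gowers and Freiman \cite{TV} say that such a set has at least $\#\Lambda/K_0$ elements in a progression of rank at most $K_0$ and volume at most $K_0\#\Lambda$, where $K_0=K_0(\eta_0)$. Start from $\Lambda_n$, remove such a progression, and repeat. After at most $K_0/\eps+1$ steps fewer than $\eps n$ points remain. Bounded values of $n$ are covered by single points. This proves $(P_\eps)$.

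Now assume $(P_0)$, and let constants depend on $K$ and $\beta$. For each $i$, split the terms with $2^i\le j<2^{i+1}$ into $K$ groups, each having its frequencies in one progression of volume at most $K2^{i+1}$. The sum over a group is the real part of $e^{2\pi\sqrt{-1}\,x_0t}P(x_1t,\dots,x_Kt)$. Here $P$ is a complex Gaussian trigonometric polynomial in at most $K$ variables, of degree less than $L_h$ in the $h$th one, with variance at most $C2^{-\beta i}$. Its supremum is at most $C$ times its maximum over $C2^i$ grid points.

Apply Corollary \ref{sid} with $Y$ equal to the sum over $j<2^m$, and with $n_q=2^{2m-i}$ for the groups of level $i\ge m$. It yields
\[
w_{C2^m}(X)\le C\sum_{i\ge m}2^{-\beta i/2}\sqrt{i-m+1}\le C2^{-\beta m/2}.
\]
The right side of (\ref{wphi}) gives $\ph(X,r)\preceq r^{-2/\beta}$.
\end{proof}

\begin{rem}
The bound (\ref{en}) is sharp for some classical sequences. For the squares, $\mathcal E(\Lambda_n)\preceq n^{5/2}$ by the divisor bound. For the primes, $\mathcal E(\Lambda_n)\preceq n^3/\log n$ by the standard sieve bound. The last argument, applied with the single interval $[1,\lambda_{2^{i+1}}]$ at level $i$, gives matching upper bounds. Thus
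\[
\ph(X,r)\approx r^{-2/\beta}|\log r|^{1/\beta}\ \ \text{(squares)},\qquad
\ph(X,r)\approx r^{-2/\beta}(\log|\log r|)^{1/\beta}\ \ \text{(primes)}.
\]
\end{rem}

\section{An open problem}

We have not found a formula for arbitrary spectra, and Theorem \ref{t3} leaves a gap between $(P_0)$ and the properties $(P_\eps)$, $\eps>0$. That theorem does show that any general formula must see additive structure.

The basic case is the process $Z_\Lambda$ of unit variance with flat spectrum on a symmetric set $\Lambda$ of $n$ integers. The examples we know suggest comparing $w_{cn}(Z_\Lambda)^2$ with the isoperimetric quantity
\[
\inf_{H\subset\Z\text{ finite}}\ \frac{n\,\#H\,\log(e+\#H/n)}{\#\{(h,\lambda)\in H\times\Lambda:\ h+\lambda\in H\}},
\]
maximized over large subsets of $\Lambda$. We do not know whether the two are always comparable.

\end{document}
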